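\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Mean Li-Yorke chaos by a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05}
\keywords{mean Li-Yorke chaos, mean sensitivity, mean proximal pair, Cantor set}

\begin{abstract}
Garcia-Ramos and Jin showed that a mean sensitive system is mean Li-Yorke
chaotic whenever some transitive point is mean proximal to a periodic point.
We give a one-page proof from the definitions, using neither Mycielski's
theorem nor Baire's theorem. We also prove their characterization of mean
proximal systems without the ergodic theorem or the ergodic decomposition.
\end{abstract}

\maketitle

\section{Introduction}

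Li-Yorke chaos follows from several other forms of chaos. Huang and Ye
\cite{HY} derived it from Devaney chaos, and Blanchard, Glasner, Kolyada and
Maass \cite{BGKM} from positive entropy. Its mean version, in which distances
are replaced by their time averages, is harder to obtain. Downarowicz \cite{D}
showed that positive entropy still suffices. Garcia-Ramos and Jin \cite{GJ}
then gave a sufficient condition modelled on Devaney chaos. The purpose of this
note is to simplify the proof of their theorem.

\medskip

We first fix the terminology. A \textit{topological dynamical system} (TDS)
$(X,T)$ consists of a non-empty compact metric space $(X,d)$ and a continuous
map $T:X\to X$. A point is \textit{transitive} if its forward orbit is dense.
For $n\ge1$ let
\begin{equation*}
d_n(x,y)=\frac1n\sum_{i=0}^{n-1}d(T^ix,T^iy).
\end{equation*}
Each $d_n$ is a metric on $X$ and is continuous on $X\times X$.

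A pair $(x,y)$ is \textit{mean proximal} if $\liminf_n d_n(x,y)=0$. A set
$K\subset X$ is a \textit{mean Li-Yorke set with modulus} $\eta>0$ if all
distinct $x,y\in K$ satisfy
\begin{equation*}
\liminf_{n\to\infty}d_n(x,y)=0\qquad\text{and}\qquad
\limsup_{n\to\infty}d_n(x,y)\ge\eta .
\end{equation*}
The system is \textit{mean Li-Yorke chaotic} if some uncountable set has this
property with ``$>0$'' in place of ``$\ge\eta$''. It is \textit{mean sensitive},
with constant $\delta>0$, if every neighborhood of every point $x$ contains a
point $y$ with $\limsup_n d_n(x,y)>\delta$.

\begin{Theorem}[{\cite[Theorem 1.1]{GJ}}]\label{thm1}
Let $(X,T)$ be a mean sensitive TDS with constant $\delta$, and suppose that
some transitive point is mean proximal to a periodic point. Then $X$ contains a
mean Li-Yorke set $K$ with modulus $\delta/2$ which is a countable union of
Cantor sets. In particular, $(X,T)$ is mean Li-Yorke chaotic.
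\end{Theorem}

The only earlier proof known to us is the one in \cite{GJ}. It expresses two
relations in $X\times X$ as $G_\delta$ sets, finds a closed set $A$ such that
both are dense in $A\times A$, and checks that $A$ is perfect. It then
intersects the relations by Baire's theorem and obtains $K$ from Mycielski's
theorem \cite{My}.

We replace these steps by one rule for choosing points of $X$: \textit{take them
one at a time from a single residue class of the transitive orbit, each outside
a nowhere dense set determined by the points already taken}. Mean proximality of
the chosen points is then automatic. Each choice separates the new point from
all the earlier ones at once, and the same separation makes the Cantor set
branch, so perfectness needs no argument. Apart from compactness, we use only
that a \textit{finite} union of nowhere dense sets is nowhere dense. The modulus
is the one obtained in \cite{GJ}, and the density statements of that paper are
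recovered in Remark \ref{rmk}.

Our contribution is this shortcut; the ingredients are known. The residue
classes and the two uses of the triangle inequality below come from \cite{GJ}.
Lemma \ref{lem} is a mean form of the observation that sensitivity makes
asymptotic cells small \cite{HY,AK}; see also \cite[Section 5]{LTY}. Nested
balls are the classical way to build a Cantor set, and they also underlie
Mycielski's theorem. For ordinary Li-Yorke chaos, a constructive proof of the
theorem of Huang and Ye was given by Mai \cite{Mai}.

\bigskip

The second theorem of \cite{GJ} concerns \textit{mean proximal systems}, those in
which all pairs are mean proximal. A system is \textit{mean asymptotic} if
$d_n(x,y)\to0$ for all $x,y\in X$. Write $M(X,T)$ for the set of invariant Borel
probability measures and $\Delta_X$ for the diagonal of $X\times X$. We give
$X\times X$ the sum metric.

\begin{Theorem}[{\cite[Theorem 1.2]{GJ}}]\label{thm2}
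For a TDS $(X,T)$, each of the following conditions implies the others:
\begin{enumerate}
\item $(X,T)$ is mean proximal;
\item $(X,T)$ is mean asymptotic;
\item $\lambda(\Delta_X)=1$ for all $\lambda\in M(X\times X,T\times T)$;
\item $T$ has exactly one fixed point $x_0$, and $M(X,T)=\{\delta_{x_0}\}$;
\item $(X\times X,T\times T)$ is mean proximal.
\end{enumerate}
\end{Theorem}

Li and Tu \cite[Section 5]{LT} proved a closely related equivalence, stated in
terms of densities. Both papers exploit mean proximality through the ergodic
decomposition and generic points. We pass from (1) to (2) by compactness alone,
cutting orbits into blocks as Katznelson and Weiss \cite{KW} do in their proof
of the ergodic theorem.

\medskip

Section 2 contains the proof of Theorem \ref{thm1}. Section 3, which is
independent of it, contains the proof of Theorem \ref{thm2}.

\section{Proof of Theorem \protect\ref{thm1}}

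Mean sensitivity enters only through the following lemma. All balls are taken in
the metric $d$ and have positive radius.

\begin{Lemma}\label{lem}
Let $(X,T)$ be mean sensitive with constant $\delta$. For every $z\in X$ and
$k\ge1$, the set
\begin{equation*}
E_k(z)=\{x\in X: d_n(x,z)\le\delta/2\ \text{ for all } n\ge k\}
\end{equation*}
is closed and nowhere dense.
\end{Lemma}

\begin{proof}
It is closed because each $d_n$ is continuous. Any two of its points satisfy
$d_n(x,y)\le\delta$ for all $n\ge k$, so by mean sensitivity it contains no
ball.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \protect\ref{thm1}}]
Let $(q,p)$ be mean proximal, with $q$ transitive and $p$ of period $t$. If
$a,b\ge0$ are congruent modulo $t$, then $T^ap=T^bp$, and so
\begin{align*}
d_n(T^aq,T^bq)&\le d_n(T^aq,T^ap)+d_n(T^bq,T^bp)\\
&\le 2d_n(q,p)+\frac{a+b}{n}\operatorname{diam}X .
\end{align*}
(Shifting a sum by $a$ places brings in at most $a$ new terms.) Hence, for each
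$j$, any two points of $S_j=\{T^{j+it}q:i\ge0\}$ are mean proximal. The union of
$S_0,\dots,S_{t-1}$ is dense, so one of these sets, call it $S$, is dense in a
non-empty open set $U$; that is, $U\subset\overline S$.

\medskip

We construct closed balls $B_w\subset U$ indexed by finite binary words,
starting from any closed ball $B_\emptyset\subset U$. Suppose they are defined
for the words of length $k-1$. Go through the words $v$ of length $k$ in
lexicographic order. For $v=w0$ or $v=w1$, choose
\begin{equation*}
x_v\in S\cap\Big(\operatorname{int}B_w\setminus\bigcup_{u<v}E_k(x_u)\Big),
\end{equation*}
where $u$ runs over the earlier words of length $k$. This is possible because,
by Lemma \ref{lem}, the set in parentheses is a non-empty open subset of $U$.

For each pair $u<v$ we can now fix $m,n\ge k$ such that
\begin{equation}\label{both}
d_m(x,y)<1/k\qquad\text{and}\qquad d_n(x,y)>\delta/2
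\end{equation}
at $(x,y)=(x_u,x_v)$. Here $m$ exists because $x_u,x_v\in S$, and $n$ exists
because $x_v\notin E_k(x_u)$. These are finitely many strict inequalities
between continuous functions. So we can take closed balls $B_v\subset B_w$,
centered at the points $x_v$ and of radius at most $1/k$, so small that
\eqref{both} holds on all of $B_u\times B_v$ for every pair $u<v$. The second
inequality in \eqref{both} forces $B_u\cap B_v=\emptyset$.

\medskip

Each ball thus contains two disjoint balls of the next level, and the radii tend
to zero. Therefore
\begin{equation*}
C=\bigcap_{k\ge1}\ \bigcup_{v\in\{0,1\}^k}B_v
\end{equation*}
is a Cantor set. For every large $k$, two given distinct points $x,y\in C$ lie
in different balls of level $k$, so they satisfy \eqref{both} for some
$m,n\ge k$. Hence $C$ is a mean Li-Yorke set with modulus $\delta/2$. Take
$K=C$, or, to have infinitely many disjoint Cantor sets,
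$K=\bigcup_{i\ge0}(C\cap B_{0^i1})$.
\end{proof}

\begin{Remark}\label{rmk}
The same construction can make $K$ dense in $U$. Let $V_1,V_2,\dots$ be a base
of non-empty open subsets of $U$. At step $k$, add a closed ball contained in
$V_k$ to the list of parent balls, and choose the centers of all the children,
two for each parent, in a single sequence. The step never uses disjointness of
the parents, so \eqref{both} again holds for any two different children. The
descendants of the ball added at step $k$ determine a Cantor set
$C_k\subset V_k$. Since the radii tend to zero, two distinct points of
$K=\bigcup_kC_k$ lie in different balls at all sufficiently late steps. So $K$
is a mean Li-Yorke set with modulus $\delta/2$, dense in $U$.

If $p$ is a fixed point or $(X,T)$ is totally transitive, we may take $U=X$,
which gives \cite[Remark 2.1]{GJ}. Indeed, in both cases $T^t$ has a dense
orbit. This orbit enters $\overline S$, which has non-empty interior, and stays
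there because $T^t\overline S\subset\overline S$. Finite sets are nowhere dense,
as $z\in E_1(z)$ for every $z$. Every tail of the orbit is therefore dense, and
$\overline S=X$.
\end{Remark}

\section{On Mean Proximal Systems}

We use the standard Krylov--Bogolyubov fact: in any TDS, if $n_j\to\infty$, then
the measures $\frac1{n_j}\sum_{i<n_j}\delta_{T^ix}$ have a weak$^*$ limit point,
and every such limit point is invariant.

\begin{proof}[\textbf{Proof of Theorem \protect\ref{thm2}}]
(1)$\Longrightarrow$(2). Fix $\epsilon>0$. The open sets $\{d_n<\epsilon\}$
cover $X\times X$, so for some $L$ those with $n\le L$ already do. The orbit of
any pair $(x,y)$ can therefore be cut into consecutive blocks of length at most
$L$, on each of which the average distance is less than $\epsilon$. The blocks
meeting $\{0,\dots,N-1\}$ have total length less than $N+L$. Hence
\begin{equation*}
d_N(x,y)\le\epsilon\,\frac{N+L}{N}\le2\epsilon\qquad\text{for all }N\ge L.
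\end{equation*}
Thus $d_N\to0$, and the convergence is uniform.

\medskip

(2)$\Longrightarrow$(5)$\Longrightarrow$(1). Both implications hold because the
averaged distance between $(x,x')$ and $(y,y')$ in the product system is
$d_n(x,y)+d_n(x',y')$.

\medskip

(2)$\Longrightarrow$(3). If $\lambda$ is invariant, then
$\int d_1\,d\lambda=\int d_n\,d\lambda$ for all $n$. The right side tends to
zero by bounded convergence. Since $d_1>0$ off the diagonal,
$\lambda(\Delta_X)=1$.

\medskip

(3)$\Longrightarrow$(2). Suppose $d_{n_j}(x,y)\to c>0$ with $n_j\to\infty$. A
limit point $\lambda$ of $\frac1{n_j}\sum_{i<n_j}\delta_{(T^ix,T^iy)}$ is
invariant and satisfies $\int d_1\,d\lambda=c$. This contradicts (3).

\medskip

(3)$\Longrightarrow$(4). The set $M(X,T)$ is non-empty. For $\mu,\nu\in M(X,T)$,
applying (3) to $\mu\times\nu$ gives
$\operatorname{supp}\mu\times\operatorname{supp}\nu\subset\Delta_X$, so the two
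supports are the same single point. Hence $M(X,T)=\{\delta_{x_0}\}$ for some
$x_0$. As $\delta_x$ is invariant exactly when $Tx=x$, the point $x_0$ is fixed
and is the only fixed point.

\medskip

(4)$\Longrightarrow$(3). Both marginals of an invariant $\lambda$ are invariant,
so they equal $\delta_{x_0}$. Hence $\lambda=\delta_{(x_0,x_0)}$.
\end{proof}

\end{document}
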